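# A Padding Reduction for Planted Cliques in Random Regular Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a polynomial-time reduction from planted clique in $G(n,1/2)$ to planted clique in a uniformly random regular graph of density $1/2$. The reduction completes its input to a regular graph on $N$ vertices and shuffles the labels. For $n=o(N)$ and every clique size $k=o(\sqrt N)$, it maps the null and planted distributions to their regular counterparts with total variation error $o(1)$. Under the planted clique conjecture, the detection threshold in these regular graphs is therefore of order $\sqrt N$.

We also give a reduction in the opposite direction for the recovery problem, and reductions between any two degree sequences with $\sum_u(D_u-(N-1)/2)^4=O(N^3)$. Consequently, cliques of size $N^{1/2-\Omega(1)}$ can be recovered in polynomial time either in all of these models, $G(N,1/2)$ included, or in none.

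## 1 Introduction

This paper studies planted cliques in random graphs whose degrees are prescribed. In the usual problem [12, 17], a clique of size $k$ is placed at random in $G(n,1/2)$, and one has to detect it or recover it. Polynomial-time algorithms are known when $k$ is at least a constant times $\sqrt n$ [1]. The planted clique conjecture says that there are none when $k=o(\sqrt n)$. It is the starting point of many average-case hardness results (see [5]).

Planting a clique raises the degrees of its vertices, and several algorithms exploit this [7, 17]. In a regular graph that signal is absent, which could make the problem harder. On the other hand, the degree constraints remove some of the noise, which could make it easier. Xu [23] asks when algorithms and hardness can be transferred between Erdős–Rényi graphs and random regular graphs. We answer this question for planted clique at density $1/2$.

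**The Result.** Our first reduction keeps the input graph, adds vertices, chooses a uniformly random regular completion, and permutes the labels. We show that it is correct in total variation for all $k=o(\sqrt N)$, even if the number $N$ of vertices of the output is only slightly larger in order than $n$. A weighted version moves between degree sequences. After guessing one clique vertex, it also turns a regular instance into an ordinary one. Together these show that the recovery conjecture at size $N^{1/2-\Omega(1)}$ is equivalent to its regular version.

**Related Work.** We know of no earlier average-case reduction between the two problems in either direction. The closest result is that of Bresler, Guo and Polyanskiy [6]. They give two-way reductions between planted dense subgraph in $G(n,p)$ and in a random graph with added triangles, for $k=o(n^{1/4}\log^{-17/4}n)$. They also point out the lack of methods for changing the dependence between edges.

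For random regular graphs, lower bounds are known against particular families of algorithms, such as sum-of-squares [23] and polynomial threshold functions [24]. The hardness results of [2, 18] cover all efficient algorithms, but they assume new conjectures about regular graphs. These works concern sparser graphs than ours. Worst-case reductions from clique detection to its regular case are given in [8]. Sandwich couplings [16] compare the two null models, but they do not identify the law of the output when a clique is present.

**Our Technical Contribution.** The proof has three main parts.

1. We write the output law as a mixture of regular graphs with edge weights of rank two. A second moment calculation shows that the mixture is asymptotically uniform, although its components need not be.
2. When the degree sequence is changed, we weight the new edges so that the bias caused by the retained edges has mean zero.
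3. We prove one local limit theorem for degree sequences that supplies all the enumeration estimates, including those with a forced clique or a forced subgraph on $o(N)$ vertices.

The local limit theorem uses the Fourier method of McKay and Wormald [20], with edge probabilities of the type used in [3, 11]. Edge weights that cancel a degree-dependent bias appear in the generation algorithm of Bayati, Kim and Saberi [4]. Hiding an instance in a larger Erdős–Rényi graph is used in [10], and guessing clique vertices goes back to [1]. Our way of turning an adjacency bit into a degree shift is a form of the rejection kernels of [5].

**Other Applications and Extensions.** The first reduction works for every planted induced subgraph on $o(\sqrt N)$ vertices, and hence for planted dense subgraphs. Hirahara and Shimizu [10] prove that the detection and recovery conjectures for $G(n,1/2)$ are equivalent at the polynomial scale. We do not use their theorem. Our proofs are confined to edge density $1/2+o(1)$. The reduction back to $G(N,1/2)$ is for recovery only, and its range is smaller by a factor $\sqrt{\log N}$.

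**Organization of the Paper.** Section 2 contains the reductions and the theorems. Section 3 sets up the weighted model and explains the idea. Section 4 derives the theorems from several lemmas, which are proved in Sections 5–8.

## 2 Our Reductions

Let $V=\{1,\dots,N\}$. For an integer vector $D$ with even sum, put $\Delta_u=D_u-(N-1)/2$, and let $\bar\Delta$ be the mean of the $\Delta_u$. We call $D$ *tame* if $\sum_u\Delta_u^4=O(N^3)$. Regular sequences of degree $N/2+O(\sqrt N)$ are tame. So is the degree sequence of $G(N,1/2)$, with high probability (whp).

To sample $\mathcal G(D,k)$, choose a uniform $k$-set $S$, and then a uniform graph with degree sequence $D$ in which $S$ is a clique. Such graphs exist for large $N$ when $D$ is tame and $k=o(\sqrt N)$, by Lemmas 1 and 9 below. We write $\mathcal G(d,k)$ when all degrees equal $d$. The usual planted model is $G(n,1/2,k)$. In both cases $k=0$ gives the null model.

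When we compare planted models in total variation, the planted set is part of the outcome. An algorithm *recovers* the clique if it outputs $S$ with probability $1-o(1)$. Numerical parameters and target degree sequences are given to the algorithms.

---
**Procedure A**

INPUT: A graph $H$ on $T=\{1,\dots,n\}$, and integers $N,d$.
OUTPUT: A $d$-regular graph on $V$.

1. Choose a uniform $d$-regular graph $G$ on $V$ subject to $G[T]=H$.
2. Relabel $G$ by a uniform permutation of $V$ and output the result.

---

**Theorem 1.** *Let $k\le n=o(N)$ and $0\le k=o(\sqrt N)$. Let $d=(N-1)/2+O(1)$ with $Nd$ even. Procedure A can be implemented in time $N^{O(1)}$ so that it maps $G(n,1/2,k)$ to within total variation distance $o(1)$ of $\mathcal G(d,k)$. The same holds if, in both models, the clique is replaced by any graph $\Gamma$ on $k$ vertices, planted as an induced subgraph.*

The procedure does not use $k$. Suppose that a polynomial-time test detects a clique of size $k=o(\sqrt N)$ in the regular model. Taking $n=\lceil k\sqrt N\rceil$ gives a test for $G(n,1/2,k)$, where still $k=o(\sqrt n)$.

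The order $\sqrt N$ is best possible. The second eigenvalue of $\mathcal G(d,0)$ is $O(\sqrt N)$ whp [21], whereas a $k$-clique in a $d$-regular graph forces it to be at least $k-1-dk/N$.

The second procedure changes the degree sequence.

---
**Procedure B**

INPUT: A graph $G$ on $V$ with degree sequence $D^\circ$, a target sequence $D$, and $\varepsilon\in(0,1/2]$.
OUTPUT: A graph $G'$ with degree sequence $D$.

1. Put each vertex in $T$ independently with probability $\varepsilon$. Set $s_u=(1_T(u)-\varepsilon)/(1-\varepsilon)$.
2. Let $\beta_u=4(\Delta_u-\bar\Delta/2)/N$. Define $\beta^\circ$ from $D^\circ$ in the same way, and put $h=\beta^\circ-\beta$. Set
$$\omega^*_{uv}=\beta_u+\beta_v+(h_u+h_v)s_us_v .$$
3. Among the graphs $G'$ with degree sequence $D$ and $G'[T]=G[T]$, choose one with probability proportional to $\exp(\sum_{e\in G'}\omega^*_e)$.

---

**Theorem 2.** *Let $D^\circ$ and $D$ be tame, $0\le k=o(\sqrt N)$ and $\varepsilon=o(1)$. Procedure B can be implemented in time $N^{O(1)}$ so that it maps $\mathcal G(D^\circ,k)$ to within total variation distance $o(1)$ of $\mathcal G(D,k')$. Here $k'\sim\mathrm{Bin}(k,\varepsilon)$, and the new planted set is $S\cap T$.*

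For recovery we can prescribe the new clique size, and we can also reach $G(N,1/2)$.

**Theorem 3.** *Let $3\log_2N\le k_0=o(k)$ and $\log^4N\le k=o(\sqrt N)$. Suppose that a polynomial-time algorithm recovers the clique in one of the following models:*

*(a) $\mathcal G(D,k_0)$, for some tame $D$ of length $N$;*

*(b) $G(N-1,1/2,k_0)$, where $k_0=o(\sqrt{N/\log N})$.*

*Then, for every tame $D^\circ$ of length $N$, a polynomial-time algorithm recovers the clique in $\mathcal G(D^\circ,k)$.*

**Corollary 1.** *Fix a tame sequence $D=D(N)$ for each $N$. The following are equivalent.*

*(i) For some $\alpha\in(0,1/2)$, the clique in $G(n,1/2,\lceil n^{1/2-\alpha}\rceil)$ can be recovered in polynomial time.*

*(ii) For some $\alpha\in(0,1/2)$, the clique in $\mathcal G(D,\lceil N^{1/2-\alpha}\rceil)$ can be recovered in polynomial time.*

## 3 Definitions and the Main Idea

Each lemma concerns an arbitrary sequence of instances satisfying its hypotheses. Its error terms are therefore uniform over families in which the hypotheses hold with common bounds. When several conditions of the form $o(\cdot)$ hold whp, we fix one sufficiently slow rate for all of them.

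We often use the following fact. If the ratio of two probability mass functions is $1+o(1)$ on a set of probability $1-o(1)$ under one of them, then their total variation distance is $o(1)$.

### 3.1 Weighted graphs with given degrees

Fix a tame $D$, a set $S$ of size $k=o(\sqrt N)$, and a graph $\Gamma$ on $S$. Put $\gamma_u=\deg_\Gamma(u)-(k-1)/2$ for $u\in S$, and $\gamma_u=0$ otherwise. A pair of vertices is *free* if it is not contained in $S$. A *weight* is a real function on the free pairs. Norms and inner products of weights are sums over unordered free pairs. For a vector $a$, we write $a_S$ for its restriction to $S$.

Given a weight $\omega$, let $P_\omega$ be the law of the graph that induces $\Gamma$ on $S$ and contains each free pair independently with probability $e^{\omega_e}/(1+e^{\omega_e})$. Let $A_e$ be the indicator of the edge $e$, and let $p_e$ be its mean under $P_\omega$. With $\ell(x)=\log\cosh(x/2)$, every free pair satisfies
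$$p_e=\tfrac12+\ell'(\omega_e),\qquad\text{where}\quad \ell''(x)=\tfrac14+O(x^2).$$

Let $\mu_\omega$ be $P_\omega$ conditioned on the degree sequence being $D$. A *gauge* is a weight of the form $(f\oplus f)_{uv}=f_u+f_v$. Adding a gauge does not change $\mu_\omega$. In particular, $\mu_\omega$ is uniform when $\omega$ is a gauge.

**Definition 1.** The *imbalance* of $\omega$ is the vector $r=D-\mathbb E_{P_\omega}\deg$. We call $\omega$ *balanced* if $\|\omega\|_4=O(1)$ and $\|r\|_2=o(\sqrt N)$. We call a weight $w$ *small* if $\|w\|_4=o(1)$ and its vector of row sums $(\sum_vw_{uv})_u$ has $\ell^2$ norm $o(\sqrt N)$.

**Lemma 1.** *(a) If $\|\omega\|_4=O(1)$, then replacing $p_e$ by $1/2+\omega_e/4$ on any set of free pairs changes the expected degrees by $o(\sqrt N)$ in $\ell^2$. Hence the sum of a balanced weight and a small weight is balanced.*

*(b) The gauge $f\oplus f$ is balanced if $\|f\|_4^4=O(1/N)$ and the vector with entries*
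$$\tfrac14\Big(Nf_u+\sum_vf_v\Big)-(\Delta_u-\gamma_u)$$
*has $\ell^2$ norm $o(\sqrt N)$. This holds for the* canonical gauge *$f=4(y-\bar y/2)/N$, where $y=\Delta-\gamma$ and $\bar y$ is its mean.*

*Proof.* The error on a pair is $O(|\omega_e|^3)$. By Hölder's inequality,
$$\sum_u\Big(\sum_v|\omega_{uv}|^3\Big)^2\le\sqrt N\sum_u\Big(\sum_v\omega_{uv}^4\Big)^{3/2}=O(\sqrt N).$$
This proves (a).

In (b) we have $\|f\oplus f\|_4=O(1)$ and $\|f\|_2=O(1)$. The row sums of $f\oplus f$ differ from $Nf_u+\sum_vf_v$ by $O(k+1)$ in $\ell^2$, so (a) applies. For the canonical gauge the displayed vector is zero, and $\|y\|_4^4=O(N^3+k^5)=O(N^3)$. ∎

### 3.2 Hiding the bias

This subsection is only motivation. In a uniform regular graph, the degrees inside a set $T$ of size $n$ have a variance smaller by a factor $1-n/N$ than in $G(n,1/2)$. An observer who knows $T$ can notice this once $n(n/N)^2$ is large. An argument that reveals $T$ therefore stops at $n\approx N^{2/3}$, which corresponds to $k\approx N^{1/3}$.

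The extra variance in the output of Procedure A can be produced by giving each $u\in T$ a random field $b_u$ of order $N^{-1/2}$. This puts weight $b_u1_T(v)+b_v1_T(u)$ on the pair $uv$. Since the degrees are fixed, we may center both $b$ and $1_T$. What remains is a matrix of rank two and operator norm about $n/\sqrt N=o(\sqrt N)$. After shuffling, its factors point in random directions, and such a perturbation cannot be seen.

In Procedure B, keeping $G[T]$ creates the bias $h_u+h_v$ on pairs inside $T$. Its average over $T$ is a function of the known degrees, and it is correlated with the hidden set. The weights in step 2 extend this bias to $(h_u+h_v)s_us_v$, in which each factor $s_u$ has mean zero.

### 3.3 Obtaining an Erdős–Rényi instance

In $G(N,1/2,k_0)$ the planted vertices tend to have larger degrees, and a reduction to this model must create that tendency. The neighborhood of one planted vertex provides enough information to do so.

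---
**Procedure C**

INPUT: A graph $G$ on $N+1$ vertices, a vertex $v$, and integers $k,k_0$.
OUTPUT: A graph on $V$.

1. Let $D$ be the degree sequence of a fresh sample of $G(N,1/2)$. Put $\lambda=2(k_0-1)/N$.
2. Put each $u\in V$ in a set $L$ independently with probability $\rho_u=\min(1,\frac34e^{\lambda\Delta_u})$.
3. Label the neighbors of $v$ by a uniform injection into $L$, failing if $L$ is too small. Give the unused labels in $V$ to the other vertices of $G-v$ at random.
4. Run Procedure B on the labeled graph $G-v$, with target $D$ and $\varepsilon=k_0/(k-1)$.

---

## 4 Analysis

We first state the four lemmas on which the proofs rest.

**Lemma 2.** *Let $\omega$ be balanced, and write $M(w)=\mathbb E_{\mu_\omega}e^{\langle w,A-p\rangle}$. For small $w$ and $w'$,*
$$M(w)\le(1+o(1))e^{\|w\|_2^2/8},\qquad M(w+w')=M(w)M(w')\,e^{\langle w,w'\rangle/4+o(1)}.$$

Next let $T\subset V$ have size $n=o(N)$, and put $\sigma^2=(N-n)/4$. For a graph $H$ on $T$ that agrees with $\Gamma$ on $S\cap T$, define for $u\in T$
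$$x_u=\deg_H(u)-\sum_{v\in T\setminus\{u\}}p_{uv},\qquad z_u=r_u-x_u=D_u-\deg_H(u)-\sum_{v\notin T}p_{uv}.$$
We call $H$ *typical for $\omega$* if
$$\|z\|_4^4=o(N^3),\qquad \sum_{u\in T}z_u=o(N),\qquad |S\setminus T|\cdot\|z_{S\cap T}\|_2^2=o(N^2).\tag{1}$$
Adding a vector of $\ell^2$ norm $o(\sqrt N)$ to $z$ preserves these conditions.

**Lemma 3.** *Let $\omega$ be balanced.*

*(a) If $H$ is typical, then*
$$\frac{\mu_\omega(G[T]=H)}{P_\omega(G[T]=H)}=(1+o(1))\Big(\frac{N-1}{N-n}\Big)^{n/2}e^{-\|z\|_2^2/2\sigma^2}.$$

*(b) Under $\mu_\omega$, the graph $G[T]$ is typical whp. For any nonrandom $c\in\mathbb R^T$ with $\|c\|_2=O(\sqrt N)$, we have $\langle c,x\rangle=o(N)$ whp.*

The third lemma makes the discussion in Section 3.2 precise.

**Lemma 4.** *Let $\omega$ be balanced. Let $(a,s)$ be a random pair of vectors in $\mathbb R^V$, and put $w_{uv}=(a_us_v+a_vs_u)/\sqrt N$. Suppose that the following hold for all outcomes $(a,s)$ in an event $\mathcal E$ of probability $1-o(1)$.*

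*(H1) We have $\|a\|_4^4+\|s\|_4^4=o(N)$, $\ \|a_S\|_2^2+\|s_S\|_2^2=o(\sqrt N)$, and $|\sum_ua_u|+|\sum_us_u|=O(\sqrt N)$.*

*(H2) If $(a',s')$ is an independent copy, each of $\langle a,a'\rangle$, $\langle a,s'\rangle$, $\langle s,a'\rangle$, $\langle s,s'\rangle$ can be written as $Z_0+Z_1$. Here $|Z_0|=o(\sqrt N)$, and $\mathbb E'e^{tZ_1}\le e^{o(N)t^2}$ for all real $t$, where $\mathbb E'$ averages over the copy.*

*Then $w$ is small on $\mathcal E$, and the mixture $\mathbb E[\mu_{\omega+w}\mid\mathcal E]$ is within total variation distance $o(1)$ of $\mu_\omega$.*

**Lemma 5.** *Let $\omega$ be balanced, $S\subset T$, and $H$ typical. One can sample from $\mu_\omega(\,\cdot\mid G[T]=H)$ with total variation error $o(1)$ in time $N^{O(1)}$. It is enough to know $H$, $D$, and the values of $\omega$ on pairs not inside $T$, up to a gauge $f\oplus f$ with bounded $f$.*

On other inputs we stop the sampler after the same amount of time. Below, each completion step meets the hypotheses of Lemma 5 whp, so we analyze it as if it were exact.

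### 4.1 Proof of Theorem 1

Condition on the planted set $S\subset T$ and on the labeled graph $\Gamma$ on it. The input law $\nu$ is then uniform on the graphs $H$ on $T$ with $H[S]=\Gamma$. Let $\mu$ be uniform on the $d$-regular graphs with $G[S]=\Gamma$, and let $R=V\setminus S$.

Step 2 of Procedure A can be carried out by first permuting $R$ at random and then permuting $V$. It is thus enough to show that step 1, followed by a uniform permutation of $R$, gives a law within $o(1)$ of $\mu$.

Let $\omega=f\oplus f$ be the canonical gauge. Then $\mu=\mu_\omega$ and $f_u=O((1+|\gamma_u|)/N)$. The vector $z$ below is defined from this $\omega$.

*The output is a mixture.* Under $\nu$, each $z_u$ is a constant of size $O(1+|\gamma_u|)$ plus a sum of at most $n$ independent uniform $\pm1/2$ variables. Hence $\mathbb E\|z\|_4^4=O(n^3+k^5)$ and $\mathbb E|\sum z_u|=O(n+k^2)$. So the set $\mathcal H$ of typical graphs has probability $1-o(1)$.

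The ratio $\nu(H)/P_\omega(G[T]=H)$ is proportional to $e^{\langle f_T,z\rangle}$. By Lemma 3(a), for $H\in\mathcal H$,
$$\nu(H)=(1+o(1))\,C\,\mu(G[T]=H)\,e^{\|z\|_2^2/2\sigma^2+\langle f_T,z\rangle},\tag{2}$$
where $C$ does not depend on $H$.

We now use Gaussian (Hubbard–Stratonovich) linearization. Given $H$, let $b\in\mathbb R^T$ be normal with mean $-z/\sigma^2-f_T$ and covariance $I/\sigma^2$. Multiplying (2) by this density shows that, for $H\in\mathcal H$, the joint density of $(H,b)$ is
$$(1+o(1))\,C'\,\mu(G[T]=H)\,e^{-\langle b,z\rangle}\,e^{-\sigma^2\|b+f_T\|_2^2/2}.\tag{3}$$

Extend $b$ by zero outside $T$. Let $\mu^b$ be the law proportional to $\mu(G)e^{-\langle b,z\rangle}$. This is the law with weight $b_u1_T(v)+b_v1_T(u)$. Given $G[T]$, the laws $\mu^b$ and $\mu$ agree. By (3), conditionally on $b$ and on $H\in\mathcal H$, the graph produced in step 1 is within $o(1)$ of $\mu^b(\,\cdot\mid G[T]\in\mathcal H)$.

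*The field is well behaved.* Each $\sqrt Nb_u$ is sub-Gaussian with bounded norm, and $\mathbb E|\sum b_u|=O((n+k^2)/N+\sqrt{n/N})=o(1)$. By Markov's inequality, for a small constant $c>0$ we have whp
$$\|b\|_4^4=o(1/N),\quad N\|b_S\|_2^2=o(\sqrt N),\quad \Big|\sum_ub_u\Big|\le1,\quad \sum_{u\in T}e^{cNb_u^2}\le N.\tag{4}$$

Fix such a $b$. Let $\bar b$ and $\tau$ be the averages of $b$ and $1_T$ over $R$. Since $|\sum_{u\in S}b_u|\le\sqrt k\|b_S\|_2=o(1)$, we have $\bar b=O(1/N)$. Also $\tau=O(n/N)$. Put
$$a=\sqrt N(b-\bar b),\qquad s=1_T-\tau,$$
and define $w$ as in Lemma 4. The weight $w$ differs from $b_u1_T(v)+b_v1_T(u)$ by a gauge, so $\mu^b=\mu_{\omega+w}$. Both $a$ and $s$ sum to zero over $R$, and (4) gives (H1).

*Shuffling hides the field.* Permuting $R$ preserves $\mu$ and permutes the entries of $a$ and $s$. We check (H2) for the randomly permuted pair.

The contribution of $S$ to each inner product is $o(\sqrt N)$. The rest has the form $Z_1=\sum_{v\in R}y_vg_{\pi(v)}$, where $\pi$ is a uniform permutation of $R$, $\|y\|_2^2=o(N)$, and $g$ is $a$ or $s$. For a uniform $I\in R$, the variable $g_I$ has mean zero and bounded sub-Gaussian norm, by (4).

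The variables $g_{\pi(v)}$ are negatively associated [15]. This implies that the expectation of a product of nonnegative functions of them, all increasing or all decreasing, is at most the product of the expectations. Split $Z_1$ according to the sign of $y_v$ and use the Cauchy–Schwarz inequality. We obtain
$$\mathbb Ee^{tZ_1}\le\prod_{v\in R}\big(\mathbb Ee^{2ty_vg_I}\big)^{1/2}\le e^{O(t^2\|y\|_2^2)}.$$
By Lemma 4, the weight $w$ is small, and a random permutation of $\mu^b$ is within $o(1)$ of $\mu$.

*Removing the conditioning.* It remains to show that $\mu^b(G[T]\in\mathcal H)\to1$. Let $p'$ be the edge probabilities for the balanced weight $\omega+w$. By Lemma 3(b), $G[T]$ is typical for $\omega+w$ whp. The two versions of $z$ differ by the vector $m_u=\sum_{v\notin T}(p'_{uv}-p_{uv})$.

Hölder's inequality gives $\|m\|_4^4=O(N^3\|w\|_4^4)=o(N^3)$. For $u\in T$ and $v\notin T$ we have $w_{uv}=-\tau(b_u-\bar b)-(1-\tau)\bar b$. Therefore
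$$\sum_{u\in T}m_u=\frac14\sum_{u\in T,\,v\notin T}w_{uv}+O\Big(\sum_e|w_e|(\omega_e^2+w_e^2)\Big)=O(n+\sqrt N)=o(N).$$
The third condition in (1) is vacuous because $S\subset T$. So $G[T]\in\mathcal H$ whp.

Averaging over $b$ proves the distributional claim. The running time follows from Lemma 5. ∎

### 4.2 Proof of Theorem 2

We prove a conditional statement, which is also needed for Theorem 3.

**Proposition 1.** *Let $D^\circ,D$ be tame and $\varepsilon=o(1)$. Fix sets $S'\subset S$ of sizes $k'\le k=o(\sqrt N)$ such that*
$$\|\Delta_S\|_2^2+\|\Delta^\circ_S\|_2^2=o(N^{3/2}),\qquad k'(k'-\varepsilon k)^2=o(N).\tag{5}$$
*Let $G$ be uniform among the graphs with degree sequence $D^\circ$ in which $S$ is a clique. Conditionally on $S\cap T=S'$, the output of Procedure B is within $o(1)$ of uniform among the graphs with degree sequence $D$ in which $S'$ is a clique.*

*Proof.* Put
$$f^\circ=\beta^\circ-\frac{2k}N1_S,\qquad f=\beta-\frac{2\varepsilon k}N1_{S'}.$$
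Consider $f^\circ$ with the data $(D^\circ,S)$ and $f$ with the data $(D,S')$. The vectors in Lemma 1(b) are, respectively,
$$-\frac12 1_S-\frac{k^2}{2N}\qquad\text{and}\qquad\frac{k'-1-\varepsilon k}2\,1_{S'}-\frac{\varepsilon kk'}{2N}.$$
Both gauges are therefore balanced.

Let $g=\sqrt Nh$. Tameness gives $\|g\|_4^4=O(N)$, and (5) gives $\|g_S\|_2^2=o(\sqrt N)$. With $s$ as in Procedure B, define
$$a_u=g_us_u-\frac{2k(1-\varepsilon)}{\sqrt N}1_{S'}(u).$$
We apply Lemma 4 to $(a,s)$, with planted set $S'$ and base weight $f\oplus f$.

The entries on $S$ are nonrandom, and $\|a_S\|_2^2+\|s_S\|_2^2=o(\sqrt N)$. Outside $S$ the $s_u$ are independent, with $|s_u|\le1$, $\mathbb Es_u=0$ and $\mathbb Es_u^2=O(\varepsilon)$. By the Markov and Chebyshev inequalities, (H1) and $|T|=o(N)$ hold on an event $\mathcal E$ of probability $1-o(1)$.

Each inner product in (H2) equals $o(\sqrt N)+\sum_{u\notin S}y_us'_u$, where $y_u$ is one of $a_ug_u$, $a_u$, $s_ug_u$, $s_u$. On $\mathcal E$,
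$$\|y\|_2^2\le(\|a\|_4^2+\|s\|_4^2)(\|g\|_4^2+\sqrt N)=o(N).$$
Hoeffding's lemma now gives (H2).

So $\omega=f\oplus f+w$ is balanced on $\mathcal E$, and the average of $\mu_\omega$ over $T\in\mathcal E$ is within $o(1)$ of the desired uniform law. It remains to show that, for each such $T$, the output is within $o(1)$ of $\mu_\omega$.

Substituting the definitions gives
$$\omega_{uv}=\omega^*_{uv}-\frac{2k}N\big(1_{S'}(u)1_T(v)+1_{S'}(v)1_T(u)\big).$$
On pairs not inside $T$ this equals $\omega^*_{uv}$. Thus step 3 samples from $\mu_\omega$ conditioned on the given induced graph. On pairs inside $T$ it equals $f^\circ_u+f^\circ_v$. Thus the source model $P_{f^\circ\oplus f^\circ}$ and the target model $P_\omega$ induce the same law on $T$, and they define the same vector $x$.

Let $r^\circ$ and $r$ be the two imbalances, restricted to $T$. By Lemma 3(b) for the source, $G[T]$ is whp typical for both models. By Lemma 3(a), the ratio of its two probabilities is then
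$$(1+o(1))\exp\Big(\frac{\|r\|_2^2-\|r^\circ\|_2^2-2\langle r-r^\circ,x\rangle}{2\sigma^2}\Big).$$
Lemma 3(b) shows that this is $1+o(1)$ whp. The two laws of the induced graph are therefore within $o(1)$, and so are the laws of their completions. ∎

For Theorem 2, the set $S$ is uniform, so the first expression in (5) has mean $O(kN)=o(N^{3/2})$. The second has mean at most $k^2=o(N)$. Hence (5) holds whp. Given its size, $S'$ is a uniform subset of $V$. Proposition 1 and Lemma 5 complete the proof. ∎

### 4.3 Proof of Theorem 3 and Corollary 1

Two further lemmas are proved in Section 8.

**Lemma 6.** *Let $1\le k_0=o(\sqrt{N/\log N})$, and let $D,L$ be as in Procedure C. Then whp $D$ is tame and $|L|\ge0.6N$. If $U$ is a uniform $k_0$-subset of $L$, then $(D,U)$ is within total variation distance $o(1)$ of the degree sequence and planted set of $G(N,1/2,k_0)$.*

**Lemma 7.** *Let $D$ be tame and $\log^4N\le k=o(\sqrt N)$. In $\mathcal G(D,k)$, whp every vertex outside $S$ has at most $0.6k$ neighbors in $S$, and $S$ is the only clique of size $k$.*

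*Proof of Theorem 3.* A *trial* first transforms the input $G$. In case (a) it runs Procedure B with $\varepsilon=k_0/k$. In case (b) it runs Procedure C with a vertex $v$. For this case we let $G$ have $N+1$ vertices, to match the notation there.

The trial then runs the given algorithm and translates its answer into a set $W$ of vertices of $G$. It adds to $W$ all common neighbors of $W$ in $G$, and reports the result if it is a $k$-clique. We perform $N^2$ trials, and in case (b) we do so for every $v$. By Lemma 7 it suffices to show that whp some trial reports $S$.

In case (b) we analyze a uniformly random $v\in S$. Let $S'$ be the set of planted vertices that are retained in $T$, and let $\mathcal F$ be the event $|S'|=k_0$. The size of $S'$ is binomial with mean, and hence mode, equal to $k_0$. So $\mathcal F$ has probability at least $1/(k+1)$. It is independent of $G$, of $v$, and of the choices made before $T$.

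We claim that, conditionally on $\mathcal F$, the transformed graph together with $S'$ is within $o(1)$ of the model for which the given algorithm works. In case (a) this is Proposition 1.

In case (b), condition on $S$, $v$, the neighborhood of $v$, and steps 1–3 of Procedure C. Then $G-v$ is uniform among the graphs with a certain tame degree sequence in which $S\setminus\{v\}$ is a clique. Tameness also gives $\deg(v)\le0.6N$, so step 3 succeeds whp.

The first condition in (5) holds whp. For the source this is because $S$ is uniform. For the target it is because each planted vertex receives a given label with probability at most $1/|L|$. The second condition holds on $\mathcal F$, since its left side is zero.

Proposition 1 therefore applies. Also, given $D$, $L$ and $\mathcal F$, the labels of $S'$ form a uniform $k_0$-subset of $L$. Given its degree sequence and planted set, $G(N,1/2,k_0)$ is uniform among the graphs with that sequence and that clique. The claim now follows from Lemma 6.

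Thus, given $\mathcal F$, we have $W=S'$ whp. The set $S'$ is a uniform $k_0$-subset of $S$, or of $S\setminus\{v\}$, independently of $G$. By Lemma 7, the probability that a vertex outside $S$ is adjacent to all of $S'$ is at most $o(1)+N(0.61)^{k_0}=o(1)$. So, given $\mathcal F$, the trial reports $S$ whp.

By Markov's inequality, whp over $(G,S,v)$ this conditional success probability is at least $1/2$. Each trial then succeeds with probability at least $1/(2k+2)$, and one of the $N^2$ trials succeeds whp. ∎

*Proof of Corollary 1.* If (i) holds with $\alpha$, then Theorem 3(b) gives (ii) with $\alpha/2$.

Suppose that (ii) holds with $\alpha$. Given $n$, take $N=\lceil n\log n\rceil$, $d=2\lfloor N/4\rfloor$ and $k=\lceil n^{1/2-\alpha/2}\rceil$. Theorem 3(a) gives an algorithm for $\mathcal G(d,k)$. Apply it to the output of Procedure A and undo the permutation. By Theorem 1 this recovers the clique in $G(n,1/2,k)$. ∎

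## 5 Hiding a Weight of Rank Two

In this section we prove Lemma 4. On $\mathcal E$ we have $\|w\|_4^4=O(\|a\|_4^4\|s\|_4^4/N^2)=o(1)$.

The sums of $a$ and $s$ over $S$ are $o(\sqrt N)$, by the Cauchy–Schwarz inequality. Hence the row sum of $w$ at $u$ is $O(|a_u|+|s_u|+|a_us_u|/\sqrt N)$. This vector has $\ell^2$ norm $o(\sqrt N)$, so $w$ is small.

Let $w,w'$ come from two independent samples conditioned on $\mathcal E$. The density of $\mu_{\omega+w}$ with respect to $\mu_\omega$ is $e^{\langle w,A-p\rangle}/M(w)$. By Lemma 2, the second moment of the density of the mixture is
$$\mathbb E\,\frac{M(w+w')}{M(w)M(w')}=(1+o(1))\,\mathbb E\,e^{\langle w,w'\rangle/4}.\tag{6}$$

Expanding the inner product gives
$$\langle w,w'\rangle=\frac{\langle a,a'\rangle\langle s,s'\rangle+\langle a,s'\rangle\langle s,a'\rangle}N+o(1).$$
The error comes from the diagonal and from the pairs inside $S$. The first part is $O(\|a\|_4\|s\|_4\|a'\|_4\|s'\|_4/N)$. The second is $O(\|a_S\|_2\|s_S\|_2\|a'_S\|_2\|s'_S\|_2/N)$. Both are $o(1)$ by (H1).

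By convexity, $e^{\langle w,w'\rangle/4}$ is at most $1+o(1)$ times the average of $e^{Z^2/N}$ over the four inner products $Z$. For a standard normal $\zeta$, condition (H2) gives
$$\mathbb E'e^{2Z_1^2/N}=\mathbb E_\zeta\mathbb E'e^{2\zeta Z_1/\sqrt N}\le\mathbb E_\zeta e^{o(1)\zeta^2}=1+o(1).$$
Since $Z^2\le2Z_0^2+2Z_1^2$, we get $\mathbb E'e^{Z^2/N}=1+o(1)$. Conditioning the copy on $\mathcal E$ costs a factor of at most $1+o(1)$.

So (6) is $1+o(1)$, and the total variation distance is $o(1)$ by the Cauchy–Schwarz inequality. ∎

## 6 Running Time of the Completion Step

Here we prove Lemma 5. We follow the approach of Jerrum and Sinclair [14], and use the following form of their matching sampler [13].

**Lemma 8 ([13]).** *Consider a graph whose positive edge weights are bounded above and below by constants, and weight each matching by the product of its edge weights. Suppose that the matchings missing exactly two nodes have total weight at most $K\ge1$ times that of the perfect matchings, which is positive. Then a weighted perfect matching can be sampled with total variation error $\delta$, in time polynomial in the size of the graph, $K$ and $\log(1/\delta)$.*

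To obtain this form, multiply all weights by $2K$ and run the monomer–dimer sampler of [13]. The total weights of the matchings of successive sizes are log-concave [9], so perfect matchings then have probability at least $1/2$.

We use Tutte's construction [22]. Let $n_u=D_u-\deg_H(u)$, where $\deg_H(u)=0$ for $u\notin T$. Make $n_u$ copies of each vertex $u$. For each pair $e=uv$ not inside $T$, make two nodes $e_u,e_v$ and join them with weight 1. Join $e_u$ to every copy of $u$ with weight $e^{\omega_e/2}$, and do the same for $e_v$.

A perfect matching determines the completion consisting of those $e$ whose two nodes are both matched to copies. Every completion arises $\prod_un_u!$ times, with the correct weight. Let $Z(D)$ be the total weight of the completions with degree sequence $D$.

A matching that misses two nodes determines an edge set in the same way. Together with $H$, this set has degree sequence $D$, or a sequence $D'$ obtained by subtracting two unit vectors from $D$. There are $O(N^4)$ choices of the missing nodes, and they determine the sequence. Given these nodes and the edge set, there are at most $\prod_un_u!$ matchings. The weight of each is within a constant factor of the weight of the edge set. We may therefore take
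$$K=O(N^4)\cdot\max\Big(1,\ \max_{D'}Z(D')/Z(D)\Big).$$

The weight $\omega$ is also balanced for $D'$, and $H$ is still typical. Lemma 9 below gives $P_\omega(\deg=D')\sim P_\omega(\deg=D)$. By Bayes' rule and Lemma 3(a),
$$\frac{Z(D')}{Z(D)}=\frac{P_\omega(\deg=D'\mid G[T]=H)}{P_\omega(\deg=D\mid G[T]=H)}=(1+o(1))\,e^{O((1+\|z\|_\infty)/N)}=1+o(1).$$
A bounded gauge changes this ratio by a constant factor and does not change the law being sampled. So $K=N^5$ suffices. Rounding the weights to polynomially many bits adds an error $o(1)$. ∎

## 7 Estimating Degree Probabilities

### 7.1 A local limit theorem

**Lemma 9.** *Let the pairs $e$ be present independently with probabilities $p_e\in[0,1]$, where $\max_u\sum_v|p_{uv}-1/2|=o(N)$. Put $q_e=p_e(1-p_e)$ and $Q_u=\sum_vq_{uv}$. Let $D$ be an integer vector with even sum, and suppose that $r=D-\mathbb E\deg$ satisfies $\|r\|_2=o(\sqrt N)$. Then*
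$$\mathbb P(\deg=D)=(\sqrt2+o(1))\prod_u(2\pi Q_u)^{-1/2}.$$

The hypothesis on $p$ holds for every balanced weight, since the row sums in it are $O(k+N^{3/4})$. It continues to hold if the pairs inside a set of $o(N)$ vertices are fixed.

*Proof.* The probability equals $(2\pi)^{-N}\int\varphi$, where $\varphi(\theta)=\mathbb Ee^{i\langle\theta,\deg-D\rangle}$ and the integral is over the torus. By parity, $\varphi$ is unchanged when $\pi$ is added to every coordinate. Put
$$\xi=N^{-0.45},\qquad\mathcal B=[-\xi,\xi]^N,\qquad\Pi=\prod_u(2\pi/Q_u)^{1/2},\qquad\theta_{uv}=\theta_u+\theta_v.$$
Note that $Q_u=(1+o(1))N/4$ uniformly in $u$.

*The main region.* Let $\kappa_{3,e}$ and $\kappa_{4,e}$ be the third and fourth cumulants of $A_e$. Since $N^2\xi^5=o(1)$, on $\mathcal B$ we have $\varphi=\exp(-\frac12\sum_uQ_u\theta_u^2+Y+o(1))$, where
$$Y=-i\langle r,\theta\rangle-\sum_{u<v}q_{uv}\theta_u\theta_v-\frac i6\sum_e\kappa_{3,e}\theta_e^3+\frac1{24}\sum_e\kappa_{4,e}\theta_e^4.$$
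Write $\theta_u=\zeta_u/\sqrt{Q_u}$, with independent standard normal $\zeta_u$. Then $\int_{\mathcal B}\varphi=\Pi\,\mathbb E[1_{\mathcal B}e^{Y+o(1)}]$, and $\mathbb P(\mathcal B)\to1$. We treat the four terms of $Y$ in turn.

- The linear term has variance $O(\|r\|_2^2/N)=o(1)$.
- The quadratic term is $-\frac12\zeta^{\mathsf T}(J/N+F)\zeta$, where $J$ is the all-ones matrix, $\operatorname{tr}F=-1$, and $F$ has Frobenius norm $o(1)$. With $\zeta_0=N^{-1/2}\sum_u\zeta_u$, it is $(1-\zeta_0^2)/2+o(1)$ in probability.
- The cubic term has mean zero. Since $\kappa_{3,e}=O(|p_e-1/2|)$, each of its partial derivatives in $\zeta$ has $L^2$ norm $o(N^{-1/2})$. By the Gaussian Poincaré inequality its variance is $o(1)$.
- The quartic term has variance $O(1/N)$ by the same inequality. We have $\kappa_{4,e}=-1/8+O(|p_e-1/2|)$ and $\mathbb E\theta_e^4\sim192/N^2$, so its mean tends to $-1/2$.

Hence $Y+\zeta_0^2/2\to0$ in probability.

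For uniform integrability, note that $\operatorname{Re}Y\le-\frac12\zeta^{\mathsf T}F\zeta+C\sum_u\zeta_u^4/N$. We have $\mathbb Ee^{-2\zeta^{\mathsf T}F\zeta}=\det(I+4F)^{-1/2}=O(1)$. On $\mathcal B$ each $\zeta_u^4/N$ is $o(1)$, so $\mathbb E[1_{\mathcal B}e^{4C\sum\zeta_u^4/N}]\le(1+O(1/N))^N$. By the Cauchy–Schwarz inequality, $1_{\mathcal B}e^Y$ is bounded in $L^2$. We conclude that
$$\int_{\mathcal B}\varphi=\big(2^{-1/2}+o(1)\big)\Pi,\qquad\int_{\mathcal B}|\varphi|=O(\Pi).\tag{7}$$
The box centered at $(\pi,\dots,\pi)$ contributes the same amount. It remains to show that the rest contributes $o(\Pi)$.

*The remaining region.* The factor of $\varphi$ that belongs to $e$ has modulus at most $e^{-q_e(1-\cos\theta_e)}$. Since $\Pi=e^{-O(N\log N)}$, we may ignore all $\theta$ with $\sum_eq_e(1-\cos\theta_e)\ge N^{1.05}$.

For any other $\theta$, call a pair *aligned* if $\theta_e$ is within $\xi/5$ of $0$ modulo $2\pi$. Only $o(N^2)$ pairs have $q_e<1/8$. Among the others, $O(N^{1.05}/\xi^2)=o(N^2)$ are not aligned. So some vertex $u$ is aligned with all but $o(N)$ vertices, and two of these are aligned with each other.

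It follows that $2\theta_u$ is within $3\xi/5$ of $0$. Hence all but $o(N)$ coordinates lie within $\xi/2$ of one point, which is $0$ or $\pi$. By symmetry, assume that it is $0$.

Let $I=\{u:|\theta_u|>\xi\}$. Outside $\mathcal B$ its size $j$ satisfies $1\le j=o(N)$. Each $u\in I$ lies in at least $N/2$ pairs $uv$ with $q_{uv}\ge1/8$ and $|\theta_v|\le\xi/2$. These pairs contribute a factor of at most $e^{-cjN^{0.1}}$ to $|\varphi|$.

Apply the second bound of (7) to the model induced on $V\setminus I$. There each $Q_u$ has decreased by at most $j/4$. So the integral of the factors inside $V\setminus I$ is at most $e^{O(j)}N^{j/2}\Pi$. Summing over $I$ bounds the total by
$$\Pi\sum_{j\ge1}N^j(2\pi)^je^{O(j)}N^{j/2}e^{-cjN^{0.1}}=o(\Pi).\qquad∎$$

### 7.2 Proof of Lemma 2

By the definition of $\mu_\omega$,
$$M(w)=\mathbb E_{P_\omega}e^{\langle w,A-p\rangle}\cdot\frac{P_{\omega+w}(\deg=D)}{P_\omega(\deg=D)}.$$
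Both weights are balanced. Since $q_e=1/4-(p_e-1/2)^2$, the variances $Q'_u$ for $\omega+w$ satisfy
$$\sum_u|Q'_u-Q_u|=O\Big(\sum_e|w_e|(|\omega_e|+|w_e|)\Big)=O\big(N\|w\|_4(\|\omega\|_4+\|w\|_4)\big)=o(N).\tag{8}$$
By Lemma 9 the ratio of probabilities is $1+o(1)$. Thus
$$\log M(w)=\sum_e\big(\ell(\omega_e+w_e)-\ell(\omega_e)-w_e\ell'(\omega_e)\big)+o(1).$$

The first claim follows from $\ell''\le1/4$. For the second, $w+w'$ is small too, and
$$\log\frac{M(w+w')}{M(w)M(w')}=\sum_ew_ew'_e\Big(\frac14+O(\omega_e^2+w_e^2+w_e'^2)\Big)+o(1).$$
The error sums to $o(1)$ by Hölder's inequality. ∎

### 7.3 Proof of Lemma 3

(a) By Bayes' rule, the required ratio is $P_\omega(\deg=D\mid G[T]=H)/P_\omega(\deg=D)$.

Put $b_u=z_u/\sigma^2$ for $u\in T$. By (1),
$$\|b\|_4^4=o(1/N),\qquad\|b\|_2=o(1),\qquad\sum_ub_u=o(1).$$
Let $y_{uv}=b_u$ on the free pairs with $u\in T$ and $v\notin T$, and let $y=0$ elsewhere. Then $\|y\|_4=o(1)$. Let $P'$ be $P_{\omega+y}$ with $G[T]$ fixed to be $H$.

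Up to an $\ell^2$ error $O(k\|b\|_2)$, the row sums of $y/4$ are $z_u$ for $u\in T$ and $\frac14\sum b_u$ at the other vertices. By Lemma 1(a), the expected degrees under $P'$ are within $o(\sqrt N)$ of $D$ in $\ell^2$. So Lemma 9 applies to $P'$.

On the event that $G[T]=H$ and the degrees are $D$, we have $\langle y,A-p\rangle=\langle b,z\rangle$. Therefore
$$P_\omega(\deg=D\mid G[T]=H)=P'(\deg=D)\;e^{-\langle b,z\rangle}\;\mathbb E_{P_\omega}e^{\langle y,A-p\rangle}.$$
The logarithm of the last factor is
$$\sum_ey_e^2\Big(\frac18+O(\omega_e^2+y_e^2)\Big)=\frac{\sigma^2\|b\|_2^2}2-\frac{|S\setminus T|\,\|b_{S\cap T}\|_2^2}8+o(1)=\frac{\|z\|_2^2}{2\sigma^2}+o(1).$$
The last two factors together are thus $e^{-\|z\|_2^2/2\sigma^2+o(1)}$.

It remains to compare the variances in Lemma 9. Over $u\notin T$, the sum of $|Q'_u-Q_u|$ is $o(N)$, as in (8). Over $u\in T$,
$$\sum_{u\in T}\Big(\Big|Q_u-\frac{N-1}4\Big|+|Q'_u-\sigma^2|\Big)=O\big(k^2+\sqrt{nN}\big)=o(N).$$
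Hence $P'(\deg=D)/P_\omega(\deg=D)=(1+o(1))((N-1)/(N-n))^{n/2}$, which proves (a).

(b) A weight with $\|w\|_2=o(1)$ is small, and Lemma 2 gives $M(w)\le1+o(1)$.

First take $w=\pm N^{-1/2}$ on the free pairs joining $u$ to $T$. This gives $\mathbb E\cosh(x_u/\sqrt N)\le1+o(1)$. Hence $\mathbb E\|x\|_4^4=O(nN^2)$ and $\mathbb E\|x_{S\cap T}\|_2^2=O(kN)$.

Next take $w_{uv}=t(c_u+c_v)/N$ on the free pairs inside $T$, for a fixed real $t$. Then $\|w\|_2^2=O(n/N)$, so $\mathbb Ee^{t\langle c,x\rangle/N}\le1+o(1)$. As $t$ is arbitrary, $\langle c,x\rangle/N\to0$ in probability.

This applies in particular to the all-ones vector $c$. So $x$ satisfies the conditions in (1) whp, and hence so does $z=r_T-x$. ∎

## 8 Degrees and Cliques in the Planted Models

### 8.1 Proof of Lemma 6

Write $k=k_0$ in this subsection. In both $G(N,1/2)$ and $G(N,1/2,k)$, whp
$$\|\Delta\|_\infty\le2\sqrt{N\log N},\qquad\|\Delta\|_4^4\le N^3.$$
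The first bound follows from Hoeffding's inequality. For the second, the mean is $(3/16+o(1))N^3$, and the variance is $O(N^5)$ by the Efron–Stein inequality. Also $\bar\Delta$ is bounded in probability.

For such $D$ we have $\lambda\|\Delta\|_\infty=o(1)$. So the minimum in the definition of $\rho_u$ is never active, $\rho_u=3/4+o(1)$, and $|L|\ge0.6N$ whp.

A uniform $k$-subset of $L$ consists of the first $k$ accepted labels in a uniformly random scan of $V$. If the scan is made with replacement and with fresh coins, the accepted labels are independent, with probabilities proportional to $\rho_u$. The two scans can be coupled to agree whp, since they use $O(k)$ draws in expectation and $k^2=o(N)$.

Let $P_0$ be the law of the degree sequence of $G(N,1/2)$, and put $\Lambda=N^{-1}\sum_ue^{\lambda\Delta_u}$. Up to total variation error $o(1)$, the pair $(D,U)$ therefore has mass
$$P_0(D)\,\frac{k!}{(N\Lambda)^k}\,e^{\lambda\sum_{u\in U}\Delta_u}.\tag{9}$$
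In the planted model its mass is
$$P_0(D)\binom Nk^{-1}2^{\binom k2}\,\mu(U\text{ is a clique}),\tag{10}$$
where $\mu$ is uniform on the graphs with degree sequence $D$. We show that the ratio of (9) to (10) tends to 1 in probability under the planted model.

Clique probabilities of this kind are estimated in [19]. Here we use Lemma 3(a), with $S=\emptyset$, $T=U$ and $\omega=\beta\oplus\beta$.

We have $\|\beta\|_\infty=O(\sqrt{\log N/N})$, so $k\|\beta\|_\infty=o(1)$. The imbalance satisfies $r_u=\beta_u/2+O(N\|\beta\|_\infty^3)=o(1)$. For the complete graph on $U$ we thus get $z_u=-(k-1)/2+o(1)$ uniformly. This graph is typical, and
$$\frac{\|z\|_2^2}{2\sigma^2}=\frac{k\lambda^2N}8+o(1),\qquad\Big(\frac{N-1}{N-k}\Big)^{k/2}=1+o(1).$$
Moreover, whp,
$$\sum_{\{u,v\}\subset U}\log(2p_{uv})=\frac{k-1}2\sum_{u\in U}\beta_u+O(k^2\|\beta\|_\infty^2)=\lambda\sum_{u\in U}\Delta_u+o(1).$$
The ratio of (9) to (10) is therefore $(1+o(1))(e^{\lambda^2N/8}/\Lambda)^k$.

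In the planted model, $\mathbb Ee^{\lambda\Delta_u}=\cosh(\lambda/2)^{N-1}$ for $u\notin U$. For $u\in U$ there is an extra factor $1+O(\lambda k)$. Hence
$$\mathbb E\Lambda=e^{\lambda^2N/8}\big(1+O(\lambda^2+\lambda^4N+\lambda k^2/N)\big)=e^{\lambda^2N/8}\big(1+o(1/k)\big).$$
Changing the edge $uv$ changes $\Lambda$ by $O(\lambda(e^{\lambda\Delta_u}+e^{\lambda\Delta_v})/N)$. The Efron–Stein inequality gives $\operatorname{Var}\Lambda=O(\lambda^2)=o(1/k^2)$. So the ratio tends to 1 in probability. ∎

### 8.2 Proof of Lemma 7

Fix $S$ and use the canonical gauge. Every free pair then has $p_e=1/2+O(N^{-1/4})$.

For $u\notin S$, let $w=k^{-1/3}$ on the pairs joining $u$ to $S$, and $w=0$ elsewhere. This weight is small. By Lemma 2 and Markov's inequality, $u$ has more than $0.6k$ neighbors in $S$ with probability at most
$$2\exp\big(k^{1/3}/8-0.09k^{2/3}\big)=o(1/N).$$
This proves the first claim.

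Given the first claim, any other $k$-clique contains at least $m=\lceil0.4k\rceil$ vertices outside $S$. Fix an $m$-set disjoint from $S$, and let $w=m^{-2/3}$ on its pairs. This weight is also small. So the set is a clique with probability at most $2\exp(m^{2/3}/8-0.2m^{4/3})$. Since $m^{1/3}/\log N\to\infty$, a union bound over the at most $N^m$ sets completes the proof. ∎

## References

[1] N. Alon, M. Krivelevich and B. Sudakov, Finding a large hidden clique in a random graph, *Random Structures Algorithms* 13 (1998).

[2] A. Bandeira, J. Banks, D. Kunisky, C. Moore and A. Wein, Spectral planting and the hardness of refuting cuts, colorability, and communities in random graphs, COLT 2021. arXiv:2008.12237.

[3] A. Barvinok and J. Hartigan, The number of graphs and a random graph with a given degree sequence, *Random Structures Algorithms* 42 (2013).

[4] M. Bayati, J. H. Kim and A. Saberi, A sequential algorithm for generating random graphs, *Algorithmica* 58 (2010).

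[5] M. Brennan, G. Bresler and W. Huleihel, Reducibility and computational lower bounds for problems with planted sparse structure, COLT 2018.

[6] G. Bresler, C. Guo and Y. Polyanskiy, Algorithmic decorrelation and planted clique in dependent random graphs: the case of extra triangles, FOCS 2023. arXiv:2305.09995.

[7] Y. Dekel, O. Gurel-Gurevich and Y. Peres, Finding hidden cliques in linear time with high probability, *Combin. Probab. Comput.* 23 (2014).

[8] N. Fischer, M. Künnemann, M. Redžić and J. Stieß, The role of regularity in (hyper-)clique detection and implications for optimizing Boolean CSPs, 2025. arXiv:2505.17314.

[9] O. Heilmann and E. Lieb, Theory of monomer-dimer systems, *Comm. Math. Phys.* 25 (1972).

[10] S. Hirahara and N. Shimizu, Planted clique conjectures are equivalent, STOC 2024. ECCC TR24-058.

[11] M. Isaev and B. McKay, Complex martingales and asymptotic enumeration, *Random Structures Algorithms* 52 (2018).

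[12] M. Jerrum, Large cliques elude the Metropolis process, *Random Structures Algorithms* 3 (1992).

[13] M. Jerrum and A. Sinclair, Approximating the permanent, *SIAM J. Comput.* 18 (1989).

[14] M. Jerrum and A. Sinclair, Fast uniform generation of regular graphs, *Theoret. Comput. Sci.* 73 (1990).

[15] K. Joag-Dev and F. Proschan, Negative association of random variables with applications, *Ann. Statist.* 11 (1983).

[16] J. H. Kim and V. Vu, Sandwiching random graphs: universality between random graph models, *Adv. Math.* 188 (2004).

[17] L. Kučera, Expected complexity of graph partitioning problems, *Discrete Appl. Math.* 57 (1995).

[18] D. Kunisky and X. Yu, Computational hardness of detecting graph lifts and certifying lift-monotone properties of random regular graphs, 2024. arXiv:2404.17012.

[19] B. McKay, Subgraphs of dense random graphs with specified degrees, *Combin. Probab. Comput.* 20 (2011).

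[20] B. McKay and N. Wormald, Asymptotic enumeration by degree sequence of graphs of high degree, *European J. Combin.* 11 (1990).

[21] K. Tikhomirov and P. Youssef, The spectral gap of dense random regular graphs, *Ann. Probab.* 47 (2019).

[22] W. T. Tutte, A short proof of the factor theorem for finite graphs, *Canad. J. Math.* 6 (1954).

[23] J. Xu, Switching graph matrix norm bounds: from i.i.d. to random regular graphs, 2024. arXiv:2411.14314.

[24] X. Yu, Analysis of polynomial threshold functions on random regular graphs: computational complexity of detecting noisy random lifts, 2026. arXiv:2608.28539.
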